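\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\MET}{\mathcal{MET}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\STop}{\mathrm{STop}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
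\newtheorem{rmk}[theorem]{Remark}

\title{\Large\bf On negatively curved bundles over spheres and the obstruction at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a closed oriented negatively curved manifold of dimension $n\geq7$ with large injectivity radius. We bound the rank of the image of $\pi_i\T^{<0}(M)\to\pi_i\T(M)$ from below in terms of the homology of $M$. In particular, negatively curved bundles of infinite order exist over $S^{n-3}$ for odd $n$ and over $S^{n-1}$ for even $n$. For $n\neq8$ we also determine which topologically trivial smooth $M$-bundles over $S^i$ are negatively curved. The obstruction given by the sphere at infinity is the only one, rationally for $i\geq2$ and integrally for $i\geq2n$.
\end{abstract}

\section{Introduction}

Let $(M,g)$ be a closed connected $n$-manifold of negative sectional curvature. Write $\MET(M)$ for its space of Riemannian metrics and $\MET^{<0}(M)$ for the subspace of negatively curved ones. Write $\Diff_0(M)$ and $\Top_0(M)$ for the groups of diffeomorphisms and homeomorphisms homotopic to the identity. Dividing the two spaces of metrics by scaling and by $\Diff_0(M)$ gives the \textit{Teichm\"uller spaces} $\T(M)$ and $\T^{<0}(M)$, which are related by the forgetful map
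\[
F:\T^{<0}(M)\to\T(M).
\]
One has $\T(M)\simeq B\Diff_0(M)$, so for $i\geq2$ an element of $\pi_i\T(M)$ is a smooth $M$-bundle over $S^i$. It lies in the image of $F_*$ exactly when the bundle is \textit{negatively curved}, that is, when $g$ extends from the fiber over the base point to a continuous family of negatively curved metrics on all fibers \cite{FO09,FO10}.

Farrell and Ontaneda \cite{FO09} showed that $F_*$ can be nonzero when $M$ is real hyperbolic. Gromov--Thurston manifolds and complex hyperbolic manifolds were treated in \cite{Sor14,FS17}. All of these classes are torsion, and Bustamante, Farrell and Jiang proved that this is unavoidable in the Igusa stable range \cite{BFJ17}. The same authors found the first classes of infinite order \cite{BFJ18}. Using the work of Weiss \cite{Wei16} on Pontryagin classes, they showed that a real hyperbolic manifold of sufficiently large dimension has finite covers for which $F_*$ is rationally nonzero in some degree between $n+1$ and $2n$. The best result we know of comes from inserting a later theorem of Krannich and Kupers \cite{KK25} into \cite[Theorem 1.3]{BFJ18}. For real hyperbolic $M$ with $n\geq7$, it gives one class of infinite order, in a suitable cover, in each degree $i\geq n+2$ with $i+n\equiv3 \pmod 4$.

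In this paper we allow arbitrary negative curvature, we obtain many more classes from the homology of $M$, and we give a criterion which is both necessary and sufficient.

Homology and cohomology have rational coefficients, and $\Phi^{\Q}$ is the rationalization of a homomorphism $\Phi$. For $i\geq2$ let
\[
N_i(M)=\im F_*\cap\ker\big(\pi_i\T(M)\to\pi_iB\Top_0(M)\big)
\]
be the group of negatively curved bundles over $S^i$ that are topologically trivial. For oriented $M$, let $\Fr(M)$ be the bundle of oriented orthonormal frames, and let $b^{\rm fr}_j(M)$ be the rank of $H_j(\Fr(M))\to H_j(M)$. This is the Betti number $b_j(M)$ if $j\leq3$, and also if $M$ is real hyperbolic and $j<n$.

\begin{theorem}\label{thm:rank}
Given $n\geq7$, $\kappa\geq1$ and $i\geq2$, there is $R>0$ such that every closed oriented $n$-manifold $M$ with $-\kappa^2\leq\sec\leq-1$ and injectivity radius $\inj(M)>R$ satisfies
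\[
\rank N_i(M)\ \geq\sum_{k\geq\lfloor n/2\rfloor}b^{\rm fr}_{i+n+1-4k}(M).
\]
Equality holds if $M$ is real hyperbolic and either $n$ is odd and $i\leq2n-13$, or $n$ is even and $i\leq2n-10$.
\end{theorem}

Put $i_0=n-3$ for odd $n$ and $i_0=n-1$ for even $n$.

\begin{cor}\label{cor:cover}
Let $M$ be a closed negatively curved manifold of dimension $n\geq7$ with residually finite fundamental group. Let $i\geq i_0$, and let $j\in\{0,1,2,3\}$ be the residue of $i-i_0$ modulo $4$. If $j=0$, or more generally if $b_j(M)\neq0$, then $M$ has a finite cover $\tilde M$ such that
\[
F_*^{\Q}:\pi_i\T^{<0}(\hat M)\otimes\Q\to\pi_i\T(\hat M)\otimes\Q
\]
is nonzero for every finite cover $\hat M$ of $\tilde M$.
\end{cor}

\begin{rmk}
The corollary applies to all closed locally symmetric spaces of negative curvature and dimension at least $7$. An arithmetic hyperbolic manifold defined by a quadratic form has a finite cover with $b_1,b_2,b_3\neq0$ \cite{MR81}, so for these manifolds \emph{every} degree $i\geq i_0$ occurs. On the other hand, if $n\geq8$ and $i<i_0$, then $N_i(M)$ is torsion for all oriented $M$ (Lemma \ref{le:upper}). Thus $i_0$ is the optimal first degree for topologically trivial bundles.
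\end{rmk}

To state the criterion, let $\cY(M)$ and $\cZ(M)$ be the spaces of sections of the bundles associated to $TM$ with fibers $\Top(n)/O(n)$ and $\Top(S^{n-1})/O(n)$. Taking the cone on a homeomorphism of $S^{n-1}$ defines a map
\[
c:\cZ(M)\to\cY(M).
\]
For $i\geq2$, smoothing theory identifies $\pi_i\cY(M)$ with the group of topologically trivial bundles in $\pi_i\T(M)$; see Section \ref{se:top}. The sphere at infinity forces $N_i(M)\subset\im c_*$ \cite{BFJ17}. We prove the converse.

\begin{theorem}\label{thm:main}
Given $n\geq7$ with $n\neq8$, $\kappa\geq1$ and $i\geq2$, there is $R>0$ such that every closed oriented $n$-manifold $M$ with $-\kappa^2\leq\sec\leq-1$ and $\inj(M)>R$ satisfies
\[
N_i(M)\otimes\Q=\im\big(c_*^{\Q}:\pi_i\cZ(M)\otimes\Q\to\pi_i\cY(M)\otimes\Q\big).
\]
If $i\geq2n$, then $N_i(M)=\im c_*$.
\end{theorem}

\begin{rmk}
Farrell and Ontaneda conjectured that negatively curved bundles over simply connected finite complexes are topologically trivial \cite[Conjecture 1.1]{FG16}. If so, $N_i(M)$ is the whole image of $F_*$. We do not prove this conjecture, and we do not know whether the hypothesis on $\inj(M)$ can be removed. The dimension $n=8$ is missing from Theorem \ref{thm:main} only because two facts about $\Diff(\D^{n-1},\partial)$ used in the proof are not available to us for $\D^7$.
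\end{rmk}

The bundles of \cite{FO09,BFJ18} are supported in one fixed disc. Here we change the smooth structure at a single point and let that point move through $M$ as the parameter varies. Section \ref{se:top} shows that such families account rationally for the whole image of $c_*$. Section \ref{se:geom} gives them negatively curved metrics and proves Theorem \ref{thm:main}. Theorem \ref{thm:rank} and Corollary \ref{cor:cover} are proved in Section \ref{se:pont}. From now on $M$ is oriented and $n\geq7$.

\section{Elements of $\pi_*\T(M)$ supported at a moving point}\label{se:top}

Let $U$ be a topological manifold without boundary of dimension $d\geq5$. Denote by $\Sm(U)$ the simplicial set of continuous families of smooth structures on $U$. We do not distinguish a space from its singular complex. Smooth structures pull back along families of local homeomorphisms. If $U$ is smooth, its given structure is the base point, and we call it standard. We use smoothing theory in the following form \cite[Essays IV and V]{KS77}, \cite{BL74}.
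\begin{itemize}
\item[(S1)] For smooth $U$, pulling back the standard structure gives a fibration sequence $\Diff(U)\to\Top(U)\to\Sm(U)$. The space $\Sm(\R^d)$ is connected, so it is equivalent to $\Top(d)/O(d)$.
\item[(S2)] Let $U$ be closed and smooth, and let the open discs $U_x\ni x$ be the fibers of a tubular neighborhood of the diagonal. Then restriction is a weak equivalence from $\Sm(U)$ to the space of sections $\Gamma_{x\in U}\Sm(U_x)$.
\end{itemize}

Let $V=\R^n$, with unit disc $D$, unit sphere $S$, and standard metric $h_0$ on $S$. We consider three pointed $SO(n)$-spaces:
\begin{itemize}
\item $Y=\Sm(V)$;
\item $Z\cong\Top(S)/O(n)$, the space of distance functions on $S$ pulled back from $h_0$ by homeomorphisms;
\item $L\cong\Diff(S)/O(n)\simeq\Diff(\D^{n-1},\partial)$, the space of Riemannian metrics on $S$ isometric to $h_0$.
\end{itemize}
A point $h\in Z$ determines a smooth structure on $S$, and $L\to Z\to\Sm(S)$ is a fibration sequence by (S1). Regarding $V$ as the Euclidean cone over $(S,h)$ gives a smooth structure $c(h)\in Y$. It is invariant under scaling, and it is the product structure on $V\setminus0=(0,\infty)\times S$. In particular it is standard on $V\setminus0$ when $h\in L$.

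Since $O(n)$ is transitive on $S$, we have $Z\cong\Top(S\setminus v)/O(n-1)$ for $v\in S$. So the restriction $Z\to\Sm(S\setminus v)$ is a weak equivalence, as is restriction to an open hemisphere. Non-equivariantly, this identifies $c:Z\to Y$ with the stabilization map
\begin{equation}\label{eq:stab}
\Top(n-1)/O(n-1)\to\Top(n)/O(n).
\end{equation}

For a pointed $SO(n)$-space $A$, put $A_M=\Fr(M)\times_{SO(n)}A$. This bundle has a base section $M\subset A_M$, whose mapping cone we denote by $A_M/M$. Its space of sections is $\Gamma(A_M)$. Thus $\cY(M)=\Gamma(Y_M)$ and $\cZ(M)=\Gamma(Z_M)$. Let $\Omega^VA$ be the space of maps $(D,S)\to(A,*)$ with the conjugation action. Fix $0<\delta<\inj(M)/2$ and put $\varphi(w)=w/\sqrt{1+|w|^2}$. We need three maps.
\begin{itemize}
\item The map $\mu:\Sm(M)\to\cY(M)$ is given by $\mu(\theta)(x)=(\exp_x\circ\,\delta\varphi)^*\theta$. It is a weak equivalence by (S2).
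\item The map $\iota:L_M/M\to\Sm(M)$ sends $(p,h)$ to the structure $M_{p,h}$ that is standard on $M\setminus p$ and corresponds to $c(h)$ under $\exp_p$ near $p$.
\item The map $a:(\Omega^VA)_M/M\to\Gamma(A_M)$ sends $(p,w)$ to the section that is trivial outside the $\delta$-ball about $p$, and whose value at $\exp_p(\delta v)$, $|v|\leq1$, is the radial parallel transport of $w(v)$.
\end{itemize}

Ferry and Weinberger proved that $\Diff(M)\to\Top(M)$ is onto on $\pi_i$ for $i\geq2$ when $M$ is closed, nonpositively curved and of dimension at least $5$ \cite[Corollary 4.3]{FW91}. By (S1), the sequence
\[
0\to\pi_i\Sm(M)\to\pi_i\T(M)\to\pi_iB\Top_0(M)
\]
is therefore exact for $i\geq2$. Using $\mu$, we regard $N_i(M)$ as a subgroup of $\pi_i\cY(M)$.

The first lemma is an equivariant form of Morlet's equivalence and of its compatibility with the Gromoll map \cite{BL74}. By an equivalence of pointed $SO(n)$-spaces we mean a zigzag of based equivariant weak equivalences.

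\begin{lemma}\label{le:morlet}
There is an equivalence $\nu:L\simeq\Omega^VZ$ of pointed $SO(n)$-spaces such that $\mu\circ\iota$ is homotopic to the composite
\[
L_M/M\xrightarrow{\ \nu\ }(\Omega^VZ)_M/M\xrightarrow{\ a\ }\cZ(M)\xrightarrow{\ c\ }\cY(M).
\]
\end{lemma}

\begin{proof}
For $v\in D$, let $B_v$ be the open unit ball centered at $v$, and let $\varphi_v=v+\varphi:V\to B_v$. For $v\in S$, let $U_v$ be the open hemisphere centered at $v$. In that case $B_v$ is an open subset of $(0,\infty)\times U_v$, so there is a map $\Sm(U_v)\to\Sm(B_v)$. Consider the equivariant commutative squares
\[
\xymatrix{Z\ar[r]\ar[d]_c&\Map(S,Z)\ar[d]^c\\ \Map(D,Y)\ar[r]&\Map(S,Y)}
\qquad
\xymatrix{Z\ar[r]\ar[d]_c&\Gamma_{v\in S}\Sm(U_v)\ar[d]\\ \Gamma_{v\in D}\Sm(B_v)\ar[r]&\Gamma_{v\in S}\Sm(B_v).}
\]
In the left square the two maps out of $Z$ take values in constant maps. Restriction of smooth structures maps the left square to the right one, and is a weak equivalence at each corner.

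The map between the horizontal homotopy fibers of the left square is $\Omega^Vc:\Omega^VZ\to\Omega^VY$. The top row of the right square is $Z\to\Sm(S)$ followed by the equivalence (S2). So $L$ maps to its homotopy fiber by a weak equivalence, and this defines $\nu$. The embeddings $\varphi_v$ identify the fiber of the bottom row of the right square with $\Omega^VY$. Linear interpolation is an equivariant smooth isotopy from $\varphi_v$ to the identity, so the comparison of the two bottom fibers is homotopic to the identity of $\Omega^VY$. Hence $\Omega^Vc\circ\nu$ is equivariantly homotopic to
\[
\sigma:L\to\Omega^VY,\qquad \sigma(h)(v)=\varphi_v^*c(h).
\]

It remains to see that $\mu\circ\iota\simeq a\circ\sigma$. The section $\mu(M_{p,h})$ is trivial outside the $\delta$-ball about $p$. At $x=\exp_p(\delta v)$, identify $T_xM$ with $T_pM$ by parallel transport. The value of the section is then the pullback of $c(h)$ along the smooth embedding
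\[
w\mapsto\delta^{-1}\exp_p^{-1}\exp_{\exp_p(\delta v)}(\delta\varphi(w)).
\]
Letting $\delta$ decrease to $0$ in this formula gives an isotopy to $\varphi_v$. When $|v|=1$, all of these embeddings miss the origin. This is the required homotopy, and it is constant when $h=h_0$.
\end{proof}

The map $a$ is the one-point part of the scanning map for labelled configurations \cite{McD75}. The next lemma says that one point is enough. Part (1) is a Pontryagin--Thom construction.

\begin{lemma}\label{le:local}
Let $A$ be a simply connected pointed $SO(n)$-space, and consider
\[
a_*:\pi_i\big((\Omega^VA)_M/M\big)\to\pi_i\Gamma(A_M).
\]
\begin{enumerate}
\item[(1)] If $i\geq2n$, then $a_*$ is onto.
\item[(2)] If $i\geq2$ and $\pi_mA\otimes\Q=0$ for $m\leq n+1$, then $a_*^{\Q}$ is onto.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Embed $M$ in $\R^i$. Represent a given class by maps $y_x$ from $\R^i$ to the fiber over $x\in M$, supported in the unit ball. For $\eta>0$ and $z\in\R^i$ put $s_z(x)=y_x((z-x)/\eta)$. The compactly supported map $z\mapsto s_z$ represents the same class. If $\eta$ is small, then $s_z$ is trivial unless $z$ lies in the open $\eta$-tube about $M$. In that case it is supported in the $\delta$-ball about the nearest point $p(z)\in M$. So $s_z=a(p(z),w_z)$, where $w_z$ is continuous on the closed tube and trivial on its boundary. This lifts the class.

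(2) The $(n+1)$-st Postnikov truncation of $A$ has torsion homotopy groups, so the corresponding space of sections has torsion $\pi_i$. We may therefore replace $A$ by its $(n+1)$-connected cover. Put
\[
G=\Omega A,\qquad W=\Omega^VG,\qquad \cG=\Gamma(G_M)=\Omega\Gamma(A_M).
\]
Then $G$ is $n$-connected, and $W$ and $\cG$ are connected. Let $\psi$ denote the squaring map in the loop coordinate of any of these spaces.

For a connected loop space $H$, the Milnor--Moore and Poincar\'e--Birkhoff--Witt theorems \cite{MM65} identify $H_*(H)$, as a coalgebra, with the graded symmetric coalgebra on $\pi_*H\otimes\Q$. The map $\psi_*$ acts by $2^r$ on the $r$-th symmetric power. By the Serre spectral sequence, $\psi_*$ satisfies a polynomial equation on each of the groups $H_j(G_M,M)$ and $H_j(W_M,M)$. Write $(-)^{[2]}$ for the generalized eigenspace with eigenvalue $2$. This is an exact functor on such groups, and $\tilde H_j(H)^{[2]}=\pi_jH\otimes\Q$.

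Crossing with $[M]$ and evaluating sections gives the second of the $\psi$-equivariant maps
\[
H_j(W_M,M)\xrightarrow{\ a_*\ }\tilde H_j(\cG)\xrightarrow{\ \ev\ }H_{j+n}(G_M,M).
\]

\textbf{Claim 1:} $\ev$ is an isomorphism on $[2]$-parts.

For a compact codimension zero submanifold $N\subset M$, let $\cG(N)$ be the space of sections over $N$ that are trivial on $\partial N$. Evaluation on $[N,\partial N]$ gives maps
\[
\pi_j\cG(N)\otimes\Q\to H_{j+n}(G_N,N)^{[2]},
\]
where $G_N$ is the restriction of $G_M$. We show that they are isomorphisms by induction over a handle decomposition of $M$. Suppose $N'$ is obtained from $N$ by attaching a $q$-handle. Restriction to the cocore and excision give
\[
\pi_j(\cG(N'),\cG(N))\cong\pi_{j+n-q}G,\qquad H_{j+n}(G_{N'},G_N\cup N')\cong\tilde H_{j+n-q}(G).
\]
Evaluation is compatible with the two long exact sequences. On these relative terms it is the Hurewicz map up to sign, which is a rational isomorphism onto the $[2]$-part. All terms vanish for $j\leq0$, since $G$ is $n$-connected. The five lemma proves the claim.

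\textbf{Claim 2:} $\ev\circ a_*$ is an isomorphism on $[2]$-parts.

The map $((p,w),x)\mapsto a(p,w)(x)$ takes values in the base section outside the $\delta$-tube about $\{x=p\}$. Sliding along radial geodesics shows that $\ev\circ a_*$ is, up to sign, the Thom isomorphism
\[
H_j(W_M,M)\cong H_{j+n}((S^V\wedge W)_M,M)
\]
followed by the map induced by the evaluation $S^V\wedge W\to G$. On fibers the latter gives $\tilde H_q(W)\to\tilde H_{q+n}(G)$, whose $[2]$-part is the isomorphism $\pi_qW\otimes\Q\cong\pi_{q+n}G\otimes\Q$. Comparing the $[2]$-parts of the two Serre spectral sequences proves the claim.

By the two claims, the image of $a_*:\tilde H_j(C)\to\tilde H_j(\cG)$ contains $\pi_j\cG\otimes\Q$, where $C=W_M/M$. The map $a:C\to\cG$ is adjoint to the composite
\[
f:\Sigma C\to(\Omega^VA)_M/M\xrightarrow{\ a\ }\Gamma(A_M),
\]
so it factors through $\Omega f:\Omega\Sigma C\to\cG$. Hence the image of $(\Omega f)_*$ on homology also contains $\pi_j\cG\otimes\Q$. The space $\Omega\Sigma C$ is connected and $\Omega f$ commutes with $\psi$. Taking $[2]$-parts shows that $\Omega f$ is rationally onto on $\pi_j$ for $j\geq1$. Thus $f$, and with it $a$, is rationally onto on $\pi_i$ for $i\geq2$.
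\end{proof}

\section{The image of the forgetful homomorphism}\label{se:geom}

We begin with the obstruction. It is due to Bustamante, Farrell and Jiang \cite{BFJ17}, and we recall the argument in our notation.

\begin{lemma}\label{le:obs}
For $i\geq2$ we have $N_i(M)\subset\im(c_*:\pi_i\cZ(M)\to\pi_i\cY(M))$.
\end{lemma}

\begin{proof}
A class in $N_i(M)$ is represented by smooth structures $\theta_z$, $z\in S^i$, carrying negatively curved metrics $g_z$, with the standard structure and the metric $g$ at the base point. Interpolating between $\delta\varphi$ and the identity shows that $\mu(\theta_z)$ is homotopic to the section $x\mapsto\exp_x^*\theta_z$. Working in the universal cover, define homeomorphisms
\[
H_{z,x}=(\exp_x^{g_z})^{-1}\circ\exp_x^g:T_xM\to T_x(M,\theta_z).
\]
The structure $\exp_x^*\theta_z$ is the pullback of the linear structure along $H_{z,x}$. The lifts of $g$ and $g_z$ are uniformly quasi-isometric. By the stability of quasi-geodesics, $H_{z,x}$ extends to a homeomorphism of radial compactifications, continuously in $(z,x)$. The Alexander trick deforms $H_{z,x}$ canonically to the cone on its boundary value. Pulling back the round metric along that boundary value gives a point $h_{z,x}$ in the fiber of $Z_M$ over $x$. So the class is $c_*[h]$.
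\end{proof}

We now construct metrics on the manifolds $M_{p,h}$. For real hyperbolic $M$ and fixed $p$, this is the warping construction of Farrell and Jones \cite{FJ89}, used in families in \cite{FO09}; the complex hyperbolic case goes back to \cite{FJ94}. To handle an arbitrary metric we first shorten the radial direction, by means of the following lemma.

\begin{lemma}\label{le:lapse}
Let $dr^2+g_r$ be a negatively curved metric on $J\times S$, where $J$ is an interval, and suppose $\II=\frac12\partial_rg_r$ is positive semidefinite. Let $u:J\to[1,\infty)$ be smooth. Then $u^{-2}dr^2+g_r$ is negatively curved at every point where one of the following holds:
\begin{enumerate}
\item[(a)] $u'\geq0$;
\item[(b)] the original metric has $\sec\leq-1$, $\ \II<2\kappa g_r$, and $u'/u\geq-1/(2\kappa)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the new metric the slices have unit normal $u\partial_r$ and second fundamental form $u\II$. Every $2$-plane has a basis $\eta$, $\zeta=\alpha u\partial_r+\beta\xi$, where $\xi,\eta$ are orthonormal and tangent to the slice and $\alpha^2+\beta^2=1$. This basis is orthonormal for the new metric. By the Gauss, Codazzi and Riccati equations, the new curvature of the plane is
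\[
(\alpha^2u^2+\beta^2)\sec(\zeta,\eta)-\alpha^2uu'\,\II(\eta,\eta)-\beta^2(u^2-1)\big(\II(\xi,\xi)\II(\eta,\eta)-\II(\xi,\eta)^2\big),
\]
where $\sec$ refers to the original metric. The first term is negative and the third is nonpositive. In case (a) the second term is nonpositive. In case (b) the first term is at most $-\alpha^2u^2-\beta^2$, while the second is less than $\alpha^2u^2$ if $\alpha\neq0$.
\end{proof}

\begin{prop}\label{pr:metric}
Let $P$ be a compact connected pointed $SO(n)$-CW complex with a based equivariant map $P\to L$, and let $\kappa\geq1$. There is $R>0$, depending only on this map and on $\kappa$, with the following property. If $M$ has $-\kappa^2\leq\sec\leq-1$ and $\inj(M)>R$, then for all $i\geq2$ the image of
\[
\pi_i(P_M/M)\to\pi_i(L_M/M)\xrightarrow{(\mu\iota)_*}\pi_i\cY(M)
\]
is contained in $N_i(M)$.
\end{prop}

\begin{proof}
Let $K\subset L$ be the image of $P$. It is compact and $SO(n)$-invariant. Fix a smooth function $\chi:\R\to[0,1]$ that is $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. For $h\in K$ and $\ell\geq1$ consider the metric
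\begin{equation}\label{eq:model}
ds^2+e^{2s}\big((1-\chi(s/\ell))h+\chi(s/\ell)h_0\big)\quad\text{on }[\ell,2\ell]\times S.
\end{equation}
Uniformly in $h\in K$, its slices have intrinsic curvature $O(e^{-2\ell})$ and shape operator $\mathrm{Id}+O(\ell^{-1})$. The derivative of the shape operator is $O(\ell^{-2})$ in the $s$-direction and $O(e^{-\ell})$ along the slices. So the sectional curvatures of \eqref{eq:model} tend to $-1$ as $\ell\to\infty$. Fix $\ell$ such that they are at most $-1/2$ for all $h\in K$, and put
\[
R=6\kappa\ell+2.
\]

Let $M$ be as in the statement and $p\in M$. In polar coordinates on the $R$-ball about $p$ we have $g=dr^2+g_r$. The metrics $r^{-2}g_r$ on the unit sphere of $T_pM$ extend smoothly to $r=0$, with value $h_0$. Comparison geometry gives $0<\II\leq\kappa\coth(\kappa r)\,g_r$, so $\II<2\kappa g_r$ for $r\geq1$.

Let $0<\varepsilon<e^{-3\ell}$, to be chosen below. Choose a smooth function $u:[0,R]\to[1,\infty)$ such that:
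\begin{itemize}
\item $u$ is nondecreasing on $[0,1]$;
\item $u=1$ on $[0,\varepsilon]$, $\ u(r)=r/\varepsilon$ on $[\varepsilon e^\ell,\varepsilon e^{2\ell}]$, and $u(1)=e^{3\ell}$;
\item $u'/u\geq-1/(2\kappa)$ on $[1,R]$, and $u=1$ near $R$.
\end{itemize}
The last condition can be met because $R-1>6\kappa\ell$. Put $t(r)=\chi(\ell^{-1}\log(r/\varepsilon))$. For $(p,h)\in K_M$ define
\begin{equation}\label{eq:metric}
g_{p,h}=u^{-2}dr^2+(1-t)\sinh^2(r)\,h+t\,g_r
\end{equation}
on the $R$-ball, and $g_{p,h}=g$ elsewhere. Near $p$ this is the hyperbolic metric $dr^2+\sinh^2(r)h$, which is smooth for the structure $c(h)$. Thus we have a continuous family of smooth metrics on the manifolds $M_{p,h}$. We check the curvature in each region.
\begin{itemize}
\item For $r\leq\varepsilon e^\ell$, apply Lemma \ref{le:lapse}(a) to $dr^2+\sinh^2(r)h$.
\item For $\varepsilon e^\ell\leq r\leq\varepsilon e^{2\ell}$, substitute $r=\varepsilon e^s$. Then $u^{-2}dr^2=\varepsilon^2ds^2$, and $\varepsilon^{-2}g_{p,h}$ converges smoothly to \eqref{eq:model} as $\varepsilon\to0$, uniformly in $(p,h)$. So the curvature is negative when $\varepsilon$ is small.
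\item For $\varepsilon e^{2\ell}\leq r\leq1$, apply Lemma \ref{le:lapse}(a) to $g$.
\item For $1\leq r\leq R$, apply Lemma \ref{le:lapse}(b) to $g$.
\end{itemize}
Note that $\varepsilon$ depends on $M$, but $R$ does not.

Next we deform the metrics $g_{p,h_0}$ on the standard manifold $M$ to $g$, continuously in $p$ and through negatively curved metrics. First replace $t$ in \eqref{eq:metric} by $\tau+(1-\tau)t$, for $\tau\in[0,1]$. Only the first two regions are affected. In the second one the rescaled metrics still converge to \eqref{eq:model} with $h=h_0$. In the first one we must apply Lemma \ref{le:lapse}(a) to
\[
(1-\tau)\big(dr^2+\sinh^2(r)h_0\big)+\tau g.
\]
In normal coordinates, both metrics in this convex combination agree with the Euclidean metric to first order at $p$. So the curvature tensor of the combination at $p$ is the same convex combination of their curvature tensors. Hence the combination is negatively curved, with convex distance spheres, on a ball about $p$ whose radius is independent of $p$ and $\tau$. We take $\varepsilon$ so small that this ball contains the first region. At $\tau=1$ we have reached $u^{-2}dr^2+g_r$. Now replace $u$ by $u^{1-\tau}$, for $\tau\in[0,1]$. This preserves the hypotheses of Lemma \ref{le:lapse} and ends at $g$.

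Pull the metrics \eqref{eq:metric} back to $P_M$, and use this deformation on the cone over the base section. We obtain negatively curved metrics on the family of smooth structures parametrized by $P_M/M$, equal to $g$ at the cone point. The proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{le:obs} we only have to realize the image of $c_*$. Put $d=n-1$, so that $d\geq6$ and $d\neq7$. We use two known facts.

First, $Z\simeq\Top(d)/O(d)$ is simply connected and $\pi_mZ\otimes\Q=0$ for $m\leq d+2$. Indeed, $\pi_mZ$ is finite for $m\leq d$ by \cite[Essay V, \S5]{KS77}. For $j\geq1$, Morlet's equivalence gives $\pi_{d+j}Z\cong\pi_jB\Diff(\D^d,\partial)$. For $j=1,2$ this group vanishes rationally, by \cite[Theorem A]{KRW20} if $d\geq6$ is even and by \cite[Theorem A]{KrRW21} if $d\geq9$ is odd. So Lemma \ref{le:local} applies to $A=Z$. Together with Lemma \ref{le:morlet}, it shows that
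\[
(\mu\iota)_*:\pi_i(L_M/M)\to\im c_*
\]
is rationally onto for $i\geq2$, and onto for $i\geq2n$.

Second, the homotopy groups of $\Diff(\D^d,\partial)$ are finitely generated for $d\neq4,5,7$ \cite[Theorem A]{Kup19}. Thus the base component $L^0$ of $L$ is a simple space with finitely generated homotopy groups. Starting from a point and attaching finitely many free cells $SO(n)\times\D^k$, we construct a compact connected pointed $SO(n)$-CW complex $P$ with an $(i+1)$-connected equivariant map $P\to L^0$. Finitely many cells suffice at each stage, because $\pi_1L^0$ is finitely presented and, once the map is an isomorphism on $\pi_1$, the first relative homotopy group is a finitely generated module over the noetherian ring $\mathbb{Z}[\pi_1L^0]$.

The map $P\to L$ depends only on $n$ and $i$. For every $M$, the maps $P_M\to L^0_M$ and $P_M/M\to L^0_M/M$ are $(i+1)$-connected. Hence $\pi_i(P_M/M)\to\pi_i(L_M/M)$ is onto. Proposition \ref{pr:metric} now provides $R$ and completes the proof.
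\end{proof}

\section{Ranks coming from Pontryagin classes}\label{se:pont}

We use the following two results. In the first, $p_k$ is the rational Pontryagin class pulled back from $B\Top$.

\begin{theorem}[Krannich--Kupers {\cite[Theorem A]{KK25}}]\label{th:KK}
For all $d\geq6$ and $k\geq1$, the class $p_k$ is nonzero on $\pi_{4k}B\Top(d)$.
\end{theorem}

\begin{theorem}[Kupers--Randal-Williams {\cite[Theorem A]{KRW20}}]\label{th:KRW}
Let $d\geq6$ be even and $1\leq j\leq2d-10$. Then $\pi_jB\Diff(\D^d,\partial)\otimes\Q$ is $\Q$ if $j\geq d-1$ and $j\equiv d-1\pmod4$, and is zero otherwise.
\end{theorem}

For $k\geq\lfloor n/2\rfloor$ define $q_k\in H^{4k}(B\STop(n))$ by
\[
q_k=\begin{cases}p_k&\text{if }2k>n,\\ p_k-e^2&\text{if }2k=n,\\ p_k-E&\text{if }2k=n-1.\end{cases}
\]
Here $e$ is the Euler class, and $E$ is the class of \cite[\S1.2.2]{KrRW21}, which restricts to $p_k$ on $BSO(2k+1)$ and to $e^2$ on $B\STop(2k)$. Each $q_k$ vanishes on $BSO(n)$; choose a nullhomotopy. The Borel construction $Y_{hSO(n)}$ is the homotopy fiber product of two copies of $BSO(n)$ over $B\STop(n)$. Comparing the nullhomotopies coming from the two factors gives a class
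\[
\hat q_k\in H^{4k-1}(Y_{hSO(n)},BSO(n)).
\]
It satisfies $\langle\hat q_k,\partial x\rangle=\pm\langle q_k,x\rangle$, where $\partial:\pi_{4k}B\STop(n)\to\pi_{4k-1}Y$ is the connecting homomorphism. Pull $\hat q_k$ back along $\cY(M)\times M\to Y_M\to Y_{hSO(n)}$ and take the slant product with Hurewicz images. This defines homomorphisms
\[
Q_k:\pi_i\cY(M)\otimes\Q\to H^{4k-1-i}(M).
\]

\begin{lemma}\label{le:zeta}
For each $k\geq\lfloor n/2\rfloor$ there is $\zeta_k\in\pi_{4k-1}Z$ with $\langle\hat q_k,c_*\zeta_k\rangle\neq0$.
\end{lemma}

\begin{proof}
Since $n-1\geq6$, Theorem \ref{th:KK} gives $x\in\pi_{4k}B\STop(n-1)$ with $\langle p_k,x\rangle\neq0$. The restriction of $q_k$ to $B\STop(n-1)$ is $p_k$ or $p_k-e^2$, and squares vanish on spheres. So $q_k$ is nonzero on the image of $x$. By \eqref{eq:stab} we may take $\zeta_k=\partial x\in\pi_{4k-1}(\Top(n-1)/O(n-1))$.
\end{proof}

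The next lemma needs no hypothesis on the injectivity radius.

\begin{lemma}\label{le:upper}
Suppose that $n$ is odd and $2\leq i\leq2n-13$, or that $n$ is even and $2\leq i\leq2n-10$. Then
\[
\rank N_i(M)\leq\sum_{k\geq\lfloor n/2\rfloor}b_{i+n+1-4k}(M).
\]
In particular, $N_i(M)$ is torsion if $n\geq8$ and $i<i_0$.
\end{lemma}

\begin{proof}
Put $d=2\lfloor n/2\rfloor$. Let $A=Z$ if $n$ is odd and $A=Y$ if $n$ is even, so that $A\simeq\Top(d)/O(d)$. By Lemma \ref{le:obs} and obstruction theory,
\[
\rank N_i(M)\leq\rank\pi_i\Gamma(A_M)\leq\sum_{j=0}^nb_j(M)\,\rank\pi_{i+j}A.
\]
The hypothesis on $i$ says that $i+n\leq3d-10$. The groups $\pi_mA$ are finite for $m\leq d$. By Theorem \ref{th:KRW} and Morlet's equivalence, for $m\leq3d-10$ the rank of $\pi_mA$ is $1$ if $m=4k-1$ with $k\geq d/2$, and is $0$ otherwise. The inequality follows from Poincar\'e duality. For the last statement, note that $i_0=4\lfloor n/2\rfloor-n-1$, so the sum vanishes for $i<i_0$. These degrees lie in the stated range when $n\geq8$.
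\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
Put $m_k=4k-1-n$, so that $m_k\geq4$ for $k\geq\lfloor n/2\rfloor$. Under the equivalence $\nu$, the class $\zeta_k$ corresponds to a based map $S^{m_k}\to L$. These maps extend to an equivariant map
\[
P=\bigvee_kSO(n)_+\wedge S^{m_k}\to L,
\]
where $k$ runs over the finitely many integers with $k\geq\lfloor n/2\rfloor$ and $m_k\leq i$. Let $R$ be given by Proposition \ref{pr:metric}. We have $P_M/M\simeq\bigvee_k\Fr(M)_+\wedge S^{m_k}$.

Each summand is a simply connected suspension, so its rational Hurewicz map is onto. Given $\alpha\in H_{i-m_k}(\Fr(M))$, choose a rational homotopy class in the $k$-th summand with Hurewicz image $\alpha\times[S^{m_k}]$. Let $y_{k,\alpha}\in N_i(M)\otimes\Q$ be its image. Writing $\pi:\Fr(M)\to M$ for the projection and $\mathrm{PD}$ for Poincar\'e duality, we claim that
\begin{equation}\label{eq:detect}
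Q_l(y_{k,\alpha})=\begin{cases}\pm\langle\hat q_k,c_*\zeta_k\rangle\,\mathrm{PD}(\pi_*\alpha)&\text{if }l=k,\\0&\text{if }l\neq k.\end{cases}
\end{equation}

By Lemma \ref{le:morlet}, we may compute the left side using $c\circ a\circ\nu$ in place of $\mu\circ\iota$. The resulting map
\[
\Fr(M)\times S^{m_k}\times M\to Y_{hSO(n)}
\]
takes values in $BSO(n)$ outside the $\delta$-tube about the graph of $\pi$. The frames identify this tube with $\Fr(M)\times S^{m_k}\times D$. There the map factors through $ESO(n)\times Y$, and its second coordinate is the projection to $S^{m_k}\wedge(D/S)=S^{4k-1}$ followed by $c\circ\zeta_k$. Since $ESO(n)$ is contractible, $\hat q_l$ pulls back to zero for $l\neq k$. For $l=k$ it pulls back to $\pm\langle\hat q_k,c_*\zeta_k\rangle$ times the product of the Thom class of the tube and the generator of $H^{m_k}(S^{m_k})$. Taking the slant product with $\alpha\times[S^{m_k}]$ gives \eqref{eq:detect}.

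By \eqref{eq:detect} and Lemma \ref{le:zeta}, the image of $N_i(M)\otimes\Q$ under $\bigoplus_lQ_l$ has dimension at least $\sum_kb^{\rm fr}_{i-m_k}(M)$. This is the asserted inequality.

We now justify the comparison of $b_j^{\rm fr}$ with $b_j$ stated in the introduction. The two agree when $\pi^*$ is injective on $H^j(M)$. This holds for $j\leq3$, because $SO(n)$ is rationally $2$-connected. If $M$ is real hyperbolic, its Pontryagin forms vanish. In the Cartan model for the cohomology of $\Fr(M)$, the only possible nonzero transgression is then the Euler form, which has degree $n$. So $\pi^*$ is injective in degrees $j<n$.

Finally, the index $i+n+1-4k$ equals $n$ only if $i=4k-1\geq2n-3$. So for real hyperbolic $M$, in the range of Lemma \ref{le:upper}, the lower and upper bounds coincide.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cover}]
Here $M$ need not be orientable. Rescale so that $-\kappa^2\leq\sec\leq-1$ for some $\kappa$, and take $R$ from Theorem \ref{thm:rank}. Only finitely many nontrivial conjugacy classes in $\pi_1M$ are represented by loops of length at most $2R$. By residual finiteness, some orientation preserving normal subgroup of finite index avoids them all. Let $\tilde M$ be the corresponding cover. Every finite cover $\hat M$ of $\tilde M$ has $\inj(\hat M)>R$. By the transfer it also satisfies
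\[
b_j^{\rm fr}(\hat M)=b_j(\hat M)\geq b_j(M)>0.
\]
Since $j=i+n+1-4k$ for some $k\geq\lfloor n/2\rfloor$, Theorem \ref{thm:rank} shows that $N_i(\hat M)$ has positive rank.
\end{proof}

\end{document}
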